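\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Piic}{\mathbb{P}_{\mathsf{IIC}}}
\newcommand{\Eiic}{\mathbb{E}_{\mathsf{IIC}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\am}{{\bar\alpha}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

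\title[The backbone scaling limit of the IIC]{A short proof of the backbone scaling limit\\ of the high-dimensional IIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Heydenreich, van der Hofstad, Hulshof and Miermont that the backbone of the high-dimensional incipient infinite cluster, and that of a large critical cluster, converges to Brownian motion or to a stable motion. The hypotheses are unchanged. We write the lace expansion as a renewal equation for the whole sequence of steps between pivotal bonds, and derive the theorem from one second-moment bound on its kernel.
\end{abstract}

\maketitle

\noindent{\small\emph{MSC 2020.} 60K35, 60F17, 82B43.}

\section{Introduction}

In high dimensions, a long connection in critical percolation should forget the model that produced it and look like the path of a random walk. The natural steps of this walk are the displacements between consecutive pivotal bonds. Heydenreich, van der Hofstad, Hulshof and Miermont \cite{HHHM} turned this picture into a theorem, for the incipient infinite cluster (IIC) and for large critical clusters, and for bonds of both finite and long range.

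Their proof starts from a lace expansion with a fixed number of pivotal bonds. It continues with Reimer's inequality, Fourier estimates for a long list of diagrams, fractional derivatives, infrared bounds in the complex plane and a Tauberian theorem. Tightness needs a further family of weighted diagrams. We prove the same theorem without these later steps, and we use no statement from \cite{HHHM}.

\subsubsection*{The main simplifications}
There are three.
\begin{enumerate}[(1)]
\item We record a connection as a \emph{word} whose letters are the steps between its pivotal bonds. A telescoping sum then gives a renewal equation for measures on words. This one equation governs both processes and all their finite-dimensional distributions.
\item We prove only one diagrammatic estimate. It controls time and space together: both are dominated by a sum over the bonds of a diagram, and the second moment of this sum is bounded by marking two bonds.
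\item Tightness needs no new diagrams. Deleting vertices cannot lower the number of pivotal bonds of a surviving connection, and averaging over one time index lets us use this monotonicity.
\end{enumerate}

\subsubsection*{The model}
Let $D$ be a probability distribution on $\Zd$ that is invariant under the lattice symmetries. Under $\P_p$, each bond $\{x,y\}$ is open independently with probability $J(y-x)$, where $J:=pD$. We write $\Cc(0)$ for the cluster of the origin, $p_c$ for the critical point, and
\[
\tau_p(x):=\P_p(0\conn x),\qquad \chi(p):=\sum_x\tau_p(x),\qquad \psi(k):=1-\hat D(k),
\]
where $\hat f(k)=\sum_x \e^{\ii k\cdot x}f(x)$. In the \emph{nearest-neighbor model}, $D$ is uniform on the $2d$ neighbors of $0$, and we set $\alpha=\infty$. The \emph{spread-out models} are those that satisfy the following assumptions, taken from \cite{HHHM}. Throughout, $\am:=2\wedge\alpha$.

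\begin{ass}[Form of $D$]\label{ass:A}
We have $D(x)=h(x/L)/\sum_y h(y/L)$, where $h\ge0$ is bounded, piecewise continuous, lattice symmetric and has integral $1$. Either $h$ has bounded support or decays exponentially, and then $\alpha:=\infty$, or $h(x)\asymp|x|^{-d-\alpha}$ for large $|x|$ and some $\alpha>0$.
\end{ass}

\begin{ass}[Lower bounds on $\psi$]\label{ass:B}
There are $c_1,c_2>0$, independent of $L$, such that for $k\in[-\pi,\pi]^d$ we have $\psi(k)\ge c_1(L|k|)^{\am}$ if $\|k\|_\infty\le 1/L$, and $\psi(k)\ge c_2$ otherwise.
\end{ass}

\begin{ass}[Asymptotics of $\psi$]\label{ass:C}
There is $v_\alpha\in(0,\infty)$ such that, as $k\to0$, $\psi(k)\sim v_\alpha|k|^{\am}$ if $\alpha\ne2$, and $\psi(k)\sim v_2|k|^2\log(1/|k|)$ if $\alpha=2$.
\end{ass}

The nearest-neighbor model satisfies Assumption~\ref{ass:C} as well.

\subsubsection*{The incipient infinite cluster}
Kesten \cite{Kes} introduced the IIC in two dimensions. In high dimensions it was constructed in \cite{HJ,HHH}, where it is shown that
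\begin{equation}\label{e:iic}
\Piic(F):=\lim_{p\nearrow p_c}\Q_p(F),\qquad \Q_p(F):=\frac1{\chi(p)}\sum_x\P_p(F\cap\{0\conn x\}),
\end{equation}
exists for cylinder events $F$ and defines a probability measure. Under $\Piic$, the cluster of $0$ is infinite and infinitely many bonds are pivotal for $\{0\conn\infty\}$. These are the \emph{backbone pivotals}. They are ordered, and directed away from $0$.

\subsection{Main result}
Let $S_0=0$ and let $S_j$ be the far endpoint of the $j$th backbone pivotal. For the finite version, let $\P^*_n$ be the law of the pair $(\omega,x_*)$ obtained by restricting $\P_{p_c}\otimes(\text{counting measure})$ to the event that $0\conn x_*$ with exactly $n-1$ pivotal bonds, and normalizing. Under $\P_n^*$, let $S'_0=0$, let $S'_1,\dots,S'_{n-1}$ be the far endpoints of these bonds, and let $S'_n=x_*$. Put
\[
f_\alpha(n):=\begin{cases}(v_\alpha n)^{-1/\am}&\text{if }\alpha\ne2,\\ (v_2n\log n)^{-1/2}&\text{if }\alpha=2,\end{cases}
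\]
and
\[
X_n(t):=f_\alpha(n)S_{\lfloor nt\rfloor+1}\quad(t\ge0),\qquad Y_n(t):=f_\alpha(n)S'_{(\lfloor nt\rfloor+1)\wedge n}\quad(0\le t\le1).
\]
These are the right-continuous versions of $f_\alpha(n)S_{\lceil nt\rceil}$ and $f_\alpha(n)S'_{\lceil nt\rceil}$. Let $B^{(\am)}$ be the L\'evy process in $\Rd$ with $\E\exp(\ii k\cdot B^{(\am)}_t)=\exp(-t|k|^{\am})$. It is an isotropic stable motion if $\am<2$, and a constant multiple of standard Brownian motion if $\am=2$.

\begin{theorem}[Backbone scaling limit]\label{thm:main}
Take the nearest-neighbor model with $d$ large enough, or a model satisfying Assumptions \ref{ass:A}--\ref{ass:C} with $d>6\am$ and $L$ large enough. There is $K_\alpha\in(0,\infty)$ such that
\[
X_n\Rightarrow K_\alpha^{1/\am}B^{(\am)}\ \text{ in }\D([0,\infty),\Rd),\qquad
Y_n\Rightarrow K_\alpha^{1/\am}B^{(\am)}\ \text{ in }\D([0,1],\Rd),
\]
in the Skorokhod $J_1$ topology, under $\Piic$ and $\P_n^*$ respectively.
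\end{theorem}

This is \cite[Theorem 1.1]{HHHM}. The constant is given in \eqref{e:K}. Its hypotheses are in force for the rest of the paper.

\subsection{A further result}
We need to treat only one of the two processes, because they agree except for their last few steps.

\begin{theorem}[Comparison of the two backbones]\label{thm:tv}
The total variation distance between the law of $(S_j)_{j\le t}$ under $\Piic$ and the law of $(S'_j)_{j\le t}$ under $\P^*_n$ tends to $0$ as $n-t\to\infty$, uniformly in $t$.
\end{theorem}

\subsection{Discussion}\leavevmode

\smallskip\noindent\emph{Other scaling limits.}
To our knowledge, \cite{HHHM} contains the only earlier proof of Theorem~\ref{thm:main} in this generality. Chatterjee, Chinmay, Hanson and Sosoe \cite{CCHS} have found the limit law of the number of pivotal bonds between two distant points. Blanc-Renaudie and Hutchcroft \cite{BH} have shown that whole critical clusters converge to super-Brownian motion, jointly with the pivotal distance. These results reach down to $d>6$, and those of \cite{BH} go far beyond a single path. They concern finite-range models, and they rest on pointwise asymptotics for $\tau_{p_c}$ and on a mixing theorem, neither of which is needed here. For superprocess limits of long-range clusters, see Hutchcroft \cite{Hut}.

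\smallskip\noindent\emph{Borrowed ideas.}
Our expansion and its diagrams are modeled on those of Hara and Slade \cite{HS}, and Lemma~\ref{lem:fac} is a form of the standard factorization lemma \cite{HHS07}. Expanding with the pivotal bonds held fixed is an idea of \cite{HHHM}, where the monotonicity in (3) also appears, for generating functions. Our coefficients differ from theirs: their expansion cuts a connection at the first place where it feels the earlier cluster, while \eqref{e:tele} has a term for every such place. Lemma~\ref{lem:renewal} is an easy case of the renewal argument of \cite{EFP}. Lemma~\ref{lem:iic} is a case of the backbone limit reversal lemma of \cite{HHH}, and we include a proof. Formula \eqref{e:Pt} is analogous to Lawler's construction of the infinite self-avoiding walk \cite{Law}. For self-avoiding walk, tightness was derived from submultiplicativity in \cite{Sla} (see also \cite[Section 6.6]{MS}), and a direct analysis of the convolution equation was given in \cite{BR}.

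\smallskip\noindent\emph{The dimension.}
We use $d>6\am$ only in Lemma~\ref{lem:poly}, where it makes the hexagon diagram finite. Theorem~\ref{thm:main} is expected to hold for $d>3\am$, and \cite{HHHM} treats finite-dimensional distributions in that range. We do not address that range, nor the other secondary results of \cite{HHHM}.

\subsection{Overview}
Section~\ref{sec:outline} reduces Theorem~\ref{thm:main} to three propositions. Section~\ref{sec:le} derives the renewal equation and Section~\ref{sec:bounds} bounds its kernel. Section~\ref{sec:crit} passes to the IIC and proves Theorem~\ref{thm:tv}. Section~\ref{sec:conv} proves the three propositions.

\subsection{Notation}
A directed bond is an ordered pair $b=(\ul b,\ol b)$, and $J(b):=J(\ol b-\ul b)$. Paths are self-avoiding. A path is \emph{off $A$} if it has no vertex in $A$. If $x\conn y$, then $\Piv(x,y)$ is the list of open pivotal bonds for this connection, directed away from $x$; otherwise the list is empty. The vertex set of the cluster of $v$ when the bond $c$ is closed is $\tilde\Cc^c(v)$. Norms of Fourier transforms refer to normalized Lebesgue measure on $[-\pi,\pi]^d$. Constants $C$ may depend on $D$ and change from line to line.

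\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

\subsection{Results used from the literature}
Apart from the facts about $\Piic$ stated above, which are needed to formulate the theorem, we use the following.

First, we use the classical mean-field estimates \cite{HS}, \cite[Theorems 1.1 and 1.3]{HHS08}, which build on \cite{AN,BA}. Under our hypotheses, $1\le p_c\le2$, all clusters are finite at $p_c$, $\chi(p)<\infty$ for $p<p_c$, $\chi(p)\to\infty$ as $p\nearrow p_c$, and
\begin{equation}\label{e:ir}
0\le\hat\tau_p(k)\le 4/\psi(k)\qquad(\tfrac12\le p<p_c).
\end{equation}
We always take $p\in[\frac12,p_c]$.

Second, we use the BK inequality \cite{BK}: the probability that several pairs of vertices are joined by bond-disjoint open paths is at most the product of the individual probabilities.

Third, we use the following criterion \cite[Theorem 13.5]{Bil}, whose proof applies unchanged in $\Rd$. Suppose that the finite-dimensional distributions of c\`adl\`ag processes $Z_n$ on $[0,T]$ converge to those of a L\'evy process $Z$. Suppose also that there are $a>1$ and $b\ge0$ with
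\begin{equation}\label{e:chentsov}
\P\big(|Z_n(t_2)-Z_n(t_1)|\wedge|Z_n(t_3)-Z_n(t_2)|\ge\lambda\big)\le C(t_3-t_1)^a\lambda^{-b}
\end{equation}
for all $n$, $\lambda>0$ and $t_1\le t_2\le t_3$. Then $Z_n\Rightarrow Z$ in $\D([0,T],\Rd)$.

\subsection{Finite-dimensional distributions, tightness and coupling}

\begin{prop}[Finite-dimensional distributions]\label{prop:fdd}
There is $K_\alpha\in(0,\infty)$ such that the finite-dimensional distributions of $X_n$ converge to those of $K_\alpha^{1/\am}B^{(\am)}$.
\end{prop}

\begin{prop}[Tightness]\label{prop:tight}
For every $T$, the processes $(X_n)_{n\ge2}$ satisfy \eqref{e:chentsov} on $[0,T]$ with $a=3/2$ and $b=3\am/2$.
\end{prop}

\begin{prop}[Coupling]\label{prop:couple}
The processes $X_n$ and $Y_n$ can be coupled so that $\sup_{t\le1}|X_n(t)-Y_n(t)|\to0$ in probability.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main} subject to Propositions \ref{prop:fdd}--\ref{prop:couple}}
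The first two propositions give convergence of $X_n$ in $\D([0,T],\Rd)$ for every $T$, and hence in $\D([0,\infty),\Rd)$ by \cite[Theorem 16.7]{Bil}. The third transfers the convergence on $[0,1]$ to $Y_n$.\qed

\section{A lace expansion for words}\label{sec:le}

\subsection{Words}
A \emph{word} is a finite sequence $w=(w_1,\dots,w_m)$ of points of $\Zd$, called its letters. Its length is $\ell(w):=m$, its partial sums are $S_j:=w_1+\dots+w_j$, and its displacement is $x(w):=S_m$. We multiply real functions on words by concatenation:
\[
(FG)(w):=\sum_{w=w'w''}F(w')G(w'').
\]
This product is associative. We identify a word with its indicator function, so that the empty word $\varnothing$ is the unit $1$. We write $F_m$ for the restriction of $F$ to words of length $m$, and put $F(E):=\sum_{w\in E}F(w)$, $\|F\|:=\sum_w|F(w)|$ and $\hat F(k):=\sum_wF(w)\e^{\ii k\cdot x(w)}$.

Fix a configuration, a set $A\subseteq\Zd$, a vertex $v$ and a directed bond $b$. If there is an open path off $A$ from $v$ to $\ul b$, let $b_1,\dots,b_n$ be the pivotal bonds of this connection after $A$ is deleted, and set
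\[
W^A(v,b):=(\ol b_1-v,\ \ol b_2-\ol b_1,\ \dots,\ \ol b-\ol b_n).
\]
When $n=0$ this is the single letter $\ol b-v$. If there is no such path, $W^A(v,b)$ is the zero function. The bond $b$ need not be open; it only supplies a last step. We omit $A$ when it is empty. Define
\begin{equation}\label{e:U}
U^A_v:=1+\sum_bJ(b)\,\E_p[W^A(v,b)],\qquad U:=U^\emptyset_v,\qquad u_n:=\|U_n\|.
\end{equation}
By translation invariance $U$ does not depend on $v$. Note that $U^A_v=1$ if $v\in A$. Directly from the definition,
\begin{equation}\label{e:Uhat}
\|U\|=1+p\chi(p),\qquad \hat U(k)=1+p\hat D(k)\hat\tau_p(k)\qquad(p<p_c).
\end{equation}
At $p=p_c$, the measure $U_n/u_n$ is the law of the increments of
\begin{equation}\label{e:dummy}
(S'_0,\dots,S'_{n-1},S'_n+\xi)
\end{equation}
under $\P_n^*$, where $\xi$ is independent with law $D$.

\subsection{Factorization and monotonicity}

\begin{lemma}[Factorization]\label{lem:fac}
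Let $F$ be a bounded real function of the set of open paths from $v$ to $\ul c$, vanishing when this set is empty. Then, with $\Cc=\tilde\Cc^c(v)$,
\[
\sum_bJ(b)\,\E_p\big[F\,\ind_{\{c\in\Piv(v,\ul b)\}}W(\ol c,b)\big]=J(c)\,\E_p\big[F\,(U^{\Cc}_{\ol c}-1)\big].
\]
\end{lemma}

\begin{proof}
We have $c\in\Piv(v,\ul b)$ exactly when $c$ is open, $\ul c\in\Cc$, and $\ol c\conn\ul b$ off $\Cc$. In that case $W(\ol c,b)=W^{\Cc}(\ol c,b)$. Configurations with $\ol c\in\Cc$ contribute to neither side. If $\ol c\notin\Cc$, no open path from $v$ to $\ul c$ uses $c$. So $F$ vanishes unless $\ul c\in\Cc$, and $F$ is determined by the bonds other than $c$ that touch $\Cc$. Condition on the finite set $\Cc$ and on these bonds. The bond $c$ and the bonds that do not touch $\Cc$ remain independent with their original laws, and averaging over them gives the claim.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:mono}
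Let $\lambda\ge0$ and $1\le m\le\infty$, and let $H$ be the set of nonempty words $w'$ with $\ell(w')\le m$ and $|x(w')|\ge\lambda$. For every nonempty word $w$,
\[
\sum_{w'\in H}U(ww')\le U(w)\,U(H).
\]
\end{lemma}

\begin{proof}
We have $W(0,b)=ww'$ exactly when some $c\in\Piv(0,\ul b)$, necessarily unique, satisfies $W(0,c)=w$ and $W(\ol c,b)=w'$. By Lemma~\ref{lem:fac}, the left side equals
\[
\sum_cJ(c)\,\E_p\big[\ind_{\{W(0,c)=w\}}U^{\Cc}_{\ol c}(H)\big],\qquad \Cc=\tilde\Cc^c(0).
\]
If a connection survives the deletion of $\Cc$, its word keeps its displacement and cannot become shorter. Hence $U^\Cc_{\ol c}(H)\le U(H)$.
\end{proof}

\subsection{Derivation of the expansion}
Suppose that $v\conn\ul b$ and $\Piv(v,\ul b)=(b_1,\dots,b_n)$. Put $\ol b_0:=v$ and $b_{n+1}:=b$, and for $0\le j\le n$ let
\[
\sigma_j:=W(\ol b_j,b_{j+1}),\qquad \sigma_j^A:=W^A(\ol b_j,b_{j+1}).
\]
Each $\sigma_j$ is a single letter, while $\sigma_j^A$ may be a longer word or zero. The open paths from $v$ to $\ul b$ are obtained by joining the bonds $b_1,\dots,b_n$ with arbitrary open paths from $\ol b_j$ to $\ul b_{j+1}$. Therefore $W(v,b)=\sigma_0\cdots\sigma_n$ and $W^A(v,b)=\sigma_0^A\cdots\sigma_n^A$. Define
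\begin{equation}\label{e:Delta}
\Delta^A(v,b):=\sigma_0^A\cdots\sigma_{n-1}^A(\sigma_n-\sigma_n^A),
\end{equation}
and $\Delta^A(v,b):=0$ if $v$ is not connected to $\ul b$. This is a function of the set of open paths from $v$ to $\ul b$. Telescoping gives
\begin{equation}\label{e:tele}
\begin{split}
W(v,b)-W^A(v,b)&=\sum_{j=0}^n\sigma_0^A\cdots\sigma_{j-1}^A(\sigma_j-\sigma_j^A)\sigma_{j+1}\cdots\sigma_n\\
&=\Delta^A(v,b)+\sum_{c\in\Piv(v,\ul b)}\Delta^A(v,c)\,W(\ol c,b).
\end{split}
\end{equation}

Now take independent configurations $\omega_0,\dots,\omega_N$ and directed bonds $c_0,\dots,c_N$. Put $v_0:=0$, $v_{i+1}:=\ol c_i$ and $\Cc_{-1}:=\Zd$. Let
\[
\Cc_i:=\tilde\Cc^{c_i}(v_i),\qquad \Delta_i:=\Delta^{\Cc_{i-1}}(v_i,c_i),
\]
both evaluated in $\omega_i$, and define
\begin{equation}\label{e:R}
R^{(N)}:=\sum_{c_0,\dots,c_N}\ \prod_{i=0}^NJ(c_i)\ \E_p[\Delta_0\Delta_1\cdots\Delta_N],\qquad R:=\sum_{N\ge0}(-1)^NR^{(N)}.
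\end{equation}
At any fixed word these sums converge absolutely. Indeed, each $\Delta_i$ contributes at least one letter, a splitting of the word determines every $\ol c_i$, and $\sum_{\ul c}J(c)=p$. The same remark justifies the rearrangements in the next proof.

\begin{prop}[Renewal equation]\label{prop:le}
For $p\le p_c$ we have $U=1+RU$. Consequently $U=\sum_{j\ge0}R^j=1+UR$.
\end{prop}

\begin{proof}
Multiply \eqref{e:tele} by $J(b)$, sum over $b$, take expectations, and apply Lemma~\ref{lem:fac} to each coefficient of $\Delta^A(v,c)$. With $\Cc=\tilde\Cc^c(v)$, this gives
\[
U-U_v^A=\sum_cJ(c)\,\E_p\big[\Delta^A(v,c)\,U^{\Cc}_{\ol c}\big].
\]
Start with $v=0$ and $A=\Zd$, for which the left side is $U-1$. On the right, write $U^\Cc_{\ol c}=U-(U-U^\Cc_{\ol c})$, apply the same identity to the bracket, and repeat. The $N$th step produces $(-1)^NR^{(N)}U$, and the remainder after it vanishes on words of length at most $N+1$. The second assertion follows because $R(\varnothing)=0$.
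\end{proof}

It is convenient to separate the last step of $R$. Define $\Pi^{(N)}$ and $\Pi$ as in \eqref{e:R}, but with $c_N=(y,y)$, summed over $y\in\Zd$, and without the factor $J(c_N)$. Since $\ol c_N$ enters $\Delta_N$ only by being added to its last letter,
\begin{equation}\label{e:RPi}
R(w_1,\dots,w_m)=\sum_\xi\Pi(w_1,\dots,w_{m-1},w_m-\xi)\,J(\xi).
\end{equation}
Both $\Pi$ and $R$ are invariant under the lattice symmetries, applied to all letters at once. Also, $\Pi^{(0)}$ is supported on words of length one.

\section{Bounds on the lace-expansion coefficients}\label{sec:bounds}

For $\gamma\in[0,1]$ put
\[
\varphi(x):=(1+|x|)^\gamma,\qquad V_\gamma(w):=\sum_{s=1}^{\ell(w)}\varphi(w_s).
\]
The function $\varphi$ is subadditive, so $V_\gamma(w)$ dominates both $\ell(w)$ and $|x(w)|^\gamma$. The following is the only diagrammatic estimate of the paper.

\begin{prop}[Second moment of the kernel]\label{prop:mom}
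For every $\gamma\in[0,1]$ with $\gamma<\alpha$,
\begin{equation}\label{e:mom}
\sup_{p\in[1/2,p_c]}\ \sum_w|\Pi(w)|\,V_\gamma(w)^2<\infty.
\end{equation}
Moreover, for all $p\in[\frac12,p_c]$,
\begin{equation}\label{e:small}
\sum_{m\ge2}m\|R_m\|\le\tfrac12.
\end{equation}
\end{prop}

\subsection{Polygons}
Couple all the measures $\P_p$ monotonically. The cluster of $0$ at $p_c$ is finite, so almost surely
\begin{equation}\label{e:couple}
\text{the graph $\Cc(0)$ at $p$ equals the graph $\Cc(0)$ at $p_c$ for all $p<p_c$ close enough to $p_c$.}
\end{equation}
In particular $\tau_p\nearrow\tau_{p_c}$ pointwise. Write $\tau=\tau_p$ and $\eta:=\|\hat D\|_6$. By Parseval's identity $\eta^6\le\sum_xD(x)^2\le\max_x D(x)$, so $\eta\to0$ as $d\to\infty$ in the nearest-neighbor case, and as $L\to\infty$ in the spread-out case.

\begin{lemma}[Polygon bounds]\label{lem:poly}
There is $M<\infty$, independent of $d$ in the nearest-neighbor case and of $L$ in the spread-out case, such that for all $p\in[\frac12,p_c]$ and all summable $f\ge0$,
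\[
\|\tau^{*j}\|_\infty\le M\quad(j\le6),\qquad \|f*\tau^{*j}\|_\infty\le M\|\hat f\|_6\quad(j\le5).
\]
\end{lemma}

\begin{proof}
For $p<p_c$, Fourier inversion, \eqref{e:ir} and H\"older's inequality give both bounds with $\|4/\psi\|_6^6$ in place of $M$. They extend to $p_c$ by monotone convergence. In the spread-out case $\|1/\psi\|_6$ is bounded uniformly in $L\ge1$ by Assumption~\ref{ass:B}, since $d>6\am$. In the nearest-neighbor case, $\psi(k)=d^{-1}\sum_j(1-\cos k_j)$ is the average of its analogues over all sets of $13$ coordinates. By Jensen's inequality, $\|1/\psi\|_6$ is then at most its value for $d=13$, which is finite.
\end{proof}

\subsection{The paths forced by one factor $\Delta$}

\begin{lemma}[Two paths]\label{lem:paths}
Suppose that $\Delta^A(v,b)\ne0$. Then there are bond-disjoint open paths $P$ and $Q$ with the following properties.
\begin{enumerate}[(i)]
\item $P$ runs from $v$ to $\ul b$, and $Q$ runs from a vertex $s$ of $P$, through a vertex $a\in A$, to $\ul b$. If $A=\Zd$, we may take $s=a=v$.
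\item Each of the at most two words in $\Delta^A(v,b)$ is obtained by cutting the walk ``$P$ followed by $b$'' into nonempty segments and listing their displacements.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the notation of \eqref{e:Delta}, and put $z:=\ol b_n$ and $y:=\ul b$. There is no pivotal bond between $z$ and $y$, so by Menger's theorem there are bond-disjoint open paths $Q_1,Q_2$ from $z$ to $y$. Since $\sigma_n\ne\sigma_n^A$, one of them meets $A$, say $Q_2$. We first find paths $P'$ and $Q$ as in (i), with $z$ in place of $v$, such that $P'$ is off $A$ whenever $\sigma_n^A\ne0$.

If $Q_1$ is off $A$, or if $\sigma_n^A=0$, take $P'=Q_1$, $Q=Q_2$ and $s=z$. This covers $A=\Zd$, for which $n=0$ and we can take $a=v$.

Otherwise both paths meet $A$, and there is also an open path from $z$ to $y$ off $A$. Let $Q_j'$ be the part of $Q_j$ from its last visit to $A$ onwards. Follow the path off $A$ until it first hits a vertex of $Q_1'\cup Q_2'$. After relabeling, this vertex is on $Q_1'$, and we continue along $Q_1'$ to $y$. The resulting path $P'$ is off $A$ and shares no bond with $Q_2'$. Let $a\in A$ be the first vertex of $Q_2'$. Follow $Q_2$ backwards from $a$ until it first hits $P'$, at $s$ say, which happens at $z$ at the latest. Let $Q$ be the part of $Q_2$ from $s$ to $y$.

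If $n=0$, let $P=P'$. If $n\ge1$, then $\sigma_0^A\cdots\sigma_{n-1}^A\ne0$, so there is an open path off $A$ from $v$ to $\ul b_n$. Let $P$ be this path, followed by $b_n$ and $P'$. It shares no bond with $Q$, because $b_n$ is pivotal. Every path off $A$ traverses the pivotal bonds off $A$ of its endpoints, in order. This gives (ii) for the word $\sigma_0^A\cdots\sigma_{n-1}^A\sigma_n$, and also for $\sigma_0^A\cdots\sigma_n^A$ when that is nonzero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mom}}
Fix $N$, the bonds $c_0,\dots,c_N$ in the definition of $\Pi^{(N)}$, and configurations for which every $\Delta_i$ is nonzero. The product $\Delta_0\cdots\Delta_N$ is a signed sum of at most $2^N$ words. Write $y_i:=\ul c_i$. Lemma~\ref{lem:paths} gives paths $P_i,Q_i$ in $\omega_i$ and vertices $s_i,a_i$, with $s_0=a_0=0$. For $i<N$ we have $a_{i+1}\in\Cc_i$. So in $\omega_i$ there is an open path $T_i$ from some vertex $t_i$ of $P_i\cup Q_i$ to $a_{i+1}$ that shares no bond with $P_i\cup Q_i$.

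We call the collection of all these paths, together with $c_0,\dots,c_{N-1}$, the \emph{ladder}. A bond that occurs in several of its parts is counted once for each. For a bond $e$ we write $\varphi(e)$ for $\varphi$ of its displacement.

\smallskip\noindent\emph{Step 1: two marks suffice.}
Let
\[
\Phi:=\sum_e\varphi(e),\qquad \Phi_2:=\sum_{e\ne e'}\varphi(e)\varphi(e'),
\]
with sums over the bonds of the ladder. Let $w$ be a word of $\Delta_0\cdots\Delta_N$. Its letters are the displacements of consecutive segments of $P_0c_0P_1\cdots c_{N-1}P_N$, and only the last segment can be empty. By subadditivity, $V_\gamma(w)\le1+\Phi$.

Every bond of the ladder lies on a closed walk that uses no bond of the ladder twice. One such walk consists of $Q_i$ and the part of $P_i$ after $s_i$. The remaining bonds lie on the walks
\[
y_{i-1}\xrightarrow{c_{i-1}}v_i\xrightarrow{P_i}s_i\xrightarrow{Q_i}a_i\xrightarrow{T_{i-1}}t_{i-1}\xrightarrow{P_{i-1}\text{ or }Q_{i-1}}y_{i-1}\qquad(1\le i\le N).
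\]
The displacements around a closed walk sum to zero, so $\varphi(e)\le1+\sum_{e'\ne e}\varphi(e')$. Hence $\Phi^2\le2\Phi_2+\Phi\le 2\Phi_2+\frac12(1+\Phi^2)$, and
\begin{equation}\label{e:marks}
V_\gamma(w)^2\le2+2\Phi^2\le4+8\Phi_2.
\end{equation}

\smallskip\noindent\emph{Step 2: the diagrams.}
The vertices $s_i$ and $a_i$ cut $P_i$ and $Q_i$ into four \emph{lines},
\[
(v_i,s_i),\qquad(s_i,y_i),\qquad(s_i,a_i),\qquad(a_i,y_i).
\]
For $i=0$ there are just two lines, both from $0$ to $y_0$. For $i<N$, the vertex $t_i$ subdivides one of the lines, and $T_i$ is one more line. By \eqref{e:marks}, we must count the ladder once with no marks, and once for each ordered pair of distinct \emph{marked} bonds $e,e'$, with weight $\varphi(e)\varphi(e')$.

Take a union bound over the vertices $s_i,a_i,t_i$, over the lines containing the $t_i$, and over the marked bonds. Then apply the BK inequality in each $\omega_i$. We obtain a sum of diagrams in which
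\begin{itemize}
\item each line contributes a factor $\tau$, and each of $c_0,\dots,c_{N-1}$ a factor $J$;
\item a mark on a line replaces its factor $\tau$ by $\tau*(\varphi J)*\tau$;
\item a mark on $c_i$ replaces its factor $J$ by $\varphi J$.
\end{itemize}
There are at most $4^N$ choices for the lines containing the $t_i$. For each, there are at most $C_0(N+1)^2$ ways to assign the marks to lines and bonds, with $C_0$ an absolute constant.

\smallskip\noindent\emph{Step 3: summing the diagrams.}
For $i\ge1$, let \emph{rung $i$} consist of $c_{i-1}$, $T_{i-1}$, $P_i$ and $Q_i$. We sum out the rungs in the order $N,N-1,\dots,1$, bounding each by its supremum over $y_{i-1}$ and $t_{i-1}$. When we reach rung $i$, nothing else depends on $y_i$ or $t_i$ any more, so its sum has the form
\begin{equation}\label{e:rung}
\sum_{s,a}F(s-y_{i-1})\,H(a-s)H'(a-s)\,G(t_{i-1}-a)\le\|F*G\|_\infty\,(H*H')(0).
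\end{equation}
Here $F$ comes from $c_{i-1}$ and the line $(v_i,s_i)$, $G$ from $T_{i-1}$, $H$ from the line $(s_i,a_i)$, and $H'$ from the two lines that end at $y_i$. All four functions are even. Without $t_i$ and the marks,
\[
F*G=J*\tau*\tau,\qquad H*H'=\tau*\tau*\tau.
\]
The vertex $t_i$ and the two marks add at most three factors $\tau$. So $F*G$ contains at most five factors $\tau$ and $H*H'$ at most six, and Lemma~\ref{lem:poly} applies to both.

Since $p\le2$, a rung without marks is at most $2\eta M^2$. A mark on a line multiplies this bound by $\|\varphi J\|_1$, and a mark on $c_{i-1}$ multiplies it by $\|\widehat{\varphi D}\|_6/\eta$. Both factors are at most
\[
B_\gamma:=2\|\varphi D\|_1+\|\widehat{\varphi D}\|_6/\eta,
\]
which is finite because $\gamma<\alpha$. What remains at the end is the polygon formed by $P_0$ and $Q_0$. It has at most five factors $\tau$, so it is at most $M$, times $B_\gamma$ for each of its marks. Altogether,
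\[
\sum_w|\Pi^{(N)}(w)|\,V_\gamma(w)^2\le 8C_0MB_\gamma^2\,(N+1)^2\,(16\eta M^2)^N.
\]
For $\eta$ small this is summable in $N$, which proves \eqref{e:mom}. For $\gamma=0$ we have $V_0=\ell$ and $B_0=3$. Only the terms with $N\ge1$ contribute to words of length at least $2$, and $\|R_m\|\le2\|\Pi_m\|$. So the left side of \eqref{e:small} is $O(\eta)$, with a constant that depends only on $M$. This proves \eqref{e:small} for $d$, respectively $L$, large.\qed

\section{The critical point and the IIC: proof of Theorem \ref{thm:tv}}\label{sec:crit}

From now on we fix
\[
\gamma:=1\wedge\tfrac34\alpha .
\]
Then $0<\gamma<\alpha$, and $2\gamma>\alpha$ if $\alpha<2$, while $2\gamma=2$ if $\alpha\ge2$. Quantities without a superscript $p$ are now taken at $p_c$. We write $r_m:=\sum_wR_m(w)$, and $u_j:=0$ for $j<0$.

\subsection{The renewal equation at $p_c$}

\begin{lemma}[Passing to $p_c$]\label{lem:cont}
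As $p\nearrow p_c$, we have $U^p(w)\to U(w)$ for every $w$, and $\|R^p-R\|\to0$. Moreover, $\sum_mr_m=1$, and $1-\hat R(k)\ge\psi(k)/9$ whenever $\hat D(k)\ge0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:couple} and dominated convergence, since $w$ fixes $\ol b$ in \eqref{e:U}. The renewal equation expresses $R^p(w)$ as a polynomial in finitely many values of $U^p$, so $R^p(w)\to R(w)$. By \eqref{e:RPi} and \eqref{e:mom}, $\sum_w|R^p(w)|V_\gamma(w)$ is bounded in $p$. Since $V_\gamma$ has finite sublevel sets, $\|R^p-R\|\to0$.

For $p<p_c$, the renewal equation and \eqref{e:Uhat} give
\[
1-\hat R^p(k)=\frac1{1+p\hat D(k)\hat\tau_p(k)}.
\]
At $k=0$ this tends to $0$ as $p\nearrow p_c$. If $\hat D(k)\ge0$, it is at least $\psi(k)/9$ by \eqref{e:ir}.
\end{proof}

\begin{lemma}[Renewal theorem]\label{lem:renewal}
As $n\to\infty$, $u_n\to u_\infty:=1/\sum_mmr_m\in[\frac23,2]$.
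\end{lemma}

\begin{proof}
Let $q_m:=\sum_{l>m}r_l$ and $q(z):=\sum_{m\ge0}q_mz^m$. Then $q_0=1$, and $\sum_{m\ge1}|q_m|\le\frac12$ by \eqref{e:small}. So the power series $1/q(z)$ has absolutely summable coefficients. Since $1-\sum_mr_mz^m=(1-z)q(z)$, the renewal equation gives
\[
\sum_nu_nz^n=\frac1{(1-z)q(z)}
\]
as formal power series. Thus $u_n$ is the $n$th partial sum of the coefficients of $1/q$, and it tends to $1/q(1)$.
\end{proof}

\subsection{The backbone of the IIC}
For a word $w$ of length $t\ge1$, let $\rho_t(w)$ be the $\Piic$-probability that the first $t$ increments of $(S_j)$ form $w$.

\begin{lemma}[The IIC as a limit]\label{lem:iic}
For every word $w$ of length $t\ge1$,
\begin{equation}\label{e:rho}
\rho_t(w)=\lim_{p\nearrow p_c}\frac1{p\chi(p)}\sum_{w'\ne\varnothing}U^p(ww').
\end{equation}
In particular, $\rho_t\le U_t$.
\end{lemma}

\begin{proof}
Opening a bond $e$ adds to $\Cc(0)$ at most the clusters of its two endpoints. So $\Q_p(e\text{ open})\le3p_cD(e)$, and the same bound holds for $\Piic$. These bounds are summable over the bonds that touch a finite set. Hence \eqref{e:iic} extends, by discarding long bonds, to events that are determined by the bonds touching a finite set.

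For a finite set $G$ and a directed bond $c$ with $\ol c\notin G$, one such event is
\[
F_{G,c}:=\{c\text{ is open},\ \tilde\Cc^c(0)=G,\ W(0,c)=w\}.
\]
On this event, $c$ is pivotal for $0\conn x$ exactly when $x\in\Cc(0)\setminus G$. So the ratio in \eqref{e:rho} equals
\[
\sum_{G,c}\Big(\Q_p(F_{G,c})-\frac{|G|\,\P_p(F_{G,c})}{\chi(p)}\Big).
\]
The summands are nonnegative and converge to $\Piic(F_{G,c})$. Taking $c$ to be the $t$th backbone pivotal shows that $\sum_{G,c}\Piic(F_{G,c})=\rho_t(w)$. By Fatou's lemma, the lower limit of the ratio is at least $\rho_t(w)$. The ratios sum to at most $1$ over the words of length $t$, while $\rho_t$ sums to $1$, so \eqref{e:rho} follows.

By Lemma~\ref{lem:mono} with $m=\infty$ and $\lambda=0$, the ratio is at most $U^p(w)$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
For $F$ supported on words of length at least $t$, let $[F]_t$ be its image under the map that keeps the first $t$ letters. In $U=\sum_jR^j$, single out the factor $R$ that contains the $t$th letter. For $n\ge t\ge1$ this gives
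\begin{equation}\label{e:Ut}
[U_n]_t=\sum_{0\le h<t\le h+m}[U_hR_m]_t\;u_{n-h-m},
\end{equation}
and the same holds at every $p<p_c$. For such $p$, sum over $n\ge t$, divide by $\sum_ju^p_j=1+p\chi(p)$, and let $p\nearrow p_c$. The term $n=t$ on the left becomes negligible, and Lemmas~\ref{lem:cont} and~\ref{lem:iic} give
\begin{equation}\label{e:Pt}
\rho_t=\sum_{0\le h<t\le h+m}[U_hR_m]_t.
\end{equation}
For each $m$, at most $m$ values of $h$ occur, and $u_h$ is bounded. Comparing \eqref{e:Ut} with \eqref{e:Pt},
\[
\big\|[U_n]_t-u_\infty\rho_t\big\|\le C\sum_mm\|R_m\|\sup_{j>n-t-m}|u_j-u_\infty|.
\]
The right side tends to $0$ as $n-t\to\infty$, by \eqref{e:small}, Lemma~\ref{lem:renewal} and dominated convergence. Hence
\begin{equation}\label{e:tv}
\big\|[U_n]_t/u_n-\rho_t\big\|\to0\qquad\text{as }n-t\to\infty,\text{ uniformly in }t.
\end{equation}
By \eqref{e:dummy}, this is the assertion of the theorem.
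\end{proof}

\section{Convergence as a process: proof of Propositions \ref{prop:fdd}--\ref{prop:couple}}\label{sec:conv}

\subsection{An equation for characteristic functions}
For a sequence $\theta=(\theta_s)_{s\ge1}$ in $\Rd$, put
\[
u_n(\theta):=\sum_wU_n(w)\exp\Big(\ii\sum_{s=1}^n\theta_s\cdot w_s\Big),\qquad
\zeta_{h,m}(\theta):=\sum_wR_m(w)\Big[1-\cos\Big(\sum_{s=1}^m\theta_{h+s}\cdot w_s\Big)\Big].
\]
Since $U\ge0$, we have $|u_n(\theta)|\le u_n\le C$. By $U=1+UR$ and the symmetry of $R$,
\[
u_n(\theta)=\delta_{n,0}+\sum_{h+m=n}u_h(\theta)\big(r_m-\zeta_{h,m}(\theta)\big).
\]
The sequence $(u_j)$ is the convolution inverse of $(\delta_{j,0}-r_j)$. Convolving with it gives
\begin{equation}\label{e:duhamel}
u_n(\theta)=u_n-\sum_{0\le h<n}\ \sum_{m\ge1}u_h(\theta)\,\zeta_{h,m}(\theta)\,u_{n-h-m}.
\end{equation}

We need an asymptotic formula and an upper bound for $\zeta$. If $\theta_{h+1}=\dots=\theta_{h+m}=k$, then $\zeta_{h,m}(\theta)$ equals $\zeta_m(k):=r_m-\hat R_m(k)$.

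\begin{lemma}[Small $k$]\label{lem:smallk}
There is a summable sequence $(\kappa_m)$ with $\kappa:=\sum_m\kappa_m>0$ such that
\[
\sum_m|\zeta_m(k)-\kappa_m\psi(k)|=o(\psi(k))\qquad\text{as }k\to0.
\]
\end{lemma}

\begin{proof}
By \eqref{e:RPi},
\[
\zeta_m(k)=r_m\psi(k)+p_c\hat D(k)\sum_w\Pi_m(w)[1-\cos(k\cdot x(w))].
\]
We have $1-\cos(k\cdot x(w))\le2|k|^{2\gamma}V_\gamma(w)^2$. If $\alpha\le2$, then $|k|^{2\gamma}=o(\psi(k))$ by Assumption~\ref{ass:C}, so by \eqref{e:mom} we can take $\kappa_m=r_m$. If $\alpha>2$, then $\gamma=1$. Taylor expansion, dominated convergence and lattice symmetry give the claim with
\[
\kappa_m=r_m+\frac{p_c}{2dv_\alpha}\sum_w\Pi_m(w)|x(w)|^2.
\]
Finally $\sum_m\zeta_m(k)=1-\hat R(k)$, so $\kappa\ge1/9$ by Lemma~\ref{lem:cont}.
\end{proof}

For $y>0$, let $g(y):=y^{\am}$ if $\alpha\ne2$ and $g(y):=y^2\log(\e+1/y)$ if $\alpha=2$. This function is increasing and satisfies $g(2y)\le4g(y)$.

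\begin{lemma}[One increment]\label{lem:inc}
For $0\le i<j\le n$ and $\lambda>0$,
\[
U_n(|S_j-S_i|\ge\lambda)\le C(j-i)\,g(1/\lambda).
\]
\end{lemma}

\begin{proof}
Let $0<|k|\le1$, and let $\theta_s=k$ for $i<s\le j$ and $\theta_s=0$ otherwise. For a word $w$, let $z_h(w)$ be the sum of the letters $w_s$ with $i<h+s\le j$. Using \eqref{e:RPi} and $1-\cos(a+b)\le2(1-\cos a)+2(1-\cos b)$,
\[
|\zeta_{h,m}(\theta)|\le C\sum_w|\Pi_m(w)|\Big(|k|^{2\gamma}|z_h(w)|^{2\gamma}+\psi(k)\ind_{\{i<h+m\le j\}}\Big).
\]
Now $|z_h(w)|^{2\gamma}\le V_\gamma(w)\sum_{s:\,i<h+s\le j}\varphi(w_s)$, and each $s$ occurs here for at most $j-i$ values of $h$. So \eqref{e:duhamel} and \eqref{e:mom} give
\[
\sum_wU_n(w)\big[1-\cos(k\cdot(S_j-S_i))\big]=u_n-u_n(\theta)\le C(j-i)\big(|k|^{2\gamma}+\psi(k)\big)\le C(j-i)\,g(|k|).
\]
For $\lambda\ge2\sqrt d$, apply to each coordinate the standard inequality
\[
\ind_{\{|y|\ge 2/\varepsilon\}}\le\frac1\varepsilon\int_{-\varepsilon}^{\varepsilon}(1-\cos ay)\,\mathrm da,\qquad\varepsilon=2\sqrt d/\lambda.
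\]
For smaller $\lambda$ the claim is trivial, because $u_n$ is bounded.
\end{proof}

\subsection{Finite-dimensional distributions}

\begin{proof}[Proof of Proposition \ref{prop:fdd}]
Fix $0=t_0\le t_1<\dots<t_q\le T$, with $T$ an integer, and $k_1,\dots,k_q\in\Rd$. Let $n_0:=0$, $n_j:=\lfloor nt_j\rfloor+1$ for $j\ge1$, and $N:=(T+1)n$. Put $\theta_s:=f_\alpha(n)k_j$ for $n_{j-1}<s\le n_j$, and $\theta_s:=0$ for $s>n_q$. By \eqref{e:tv},
\[
\Eiic\exp\Big(\ii f_\alpha(n)\sum_{j=1}^qk_j\cdot(S_{n_j}-S_{n_{j-1}})\Big)=\frac{u_N(\theta)}{u_N}+o(1),
\]
so it suffices to find the limit of $u_N(\theta)$. By Assumption~\ref{ass:C},
\begin{equation}\label{e:scale}
n\psi(f_\alpha(n)k)\to c_\alpha|k|^{\am},\qquad c_2:=\tfrac12,\quad c_\alpha:=1\ \ (\alpha\ne2).
\end{equation}
In particular $\psi_h:=\psi(\theta_{h+1})\le C/n$.

We first show that
\begin{equation}\label{e:blocks}
\sum_{h<N}\sum_{m\ge1}|\zeta_{h,m}(\theta)-\kappa_m\psi_h|\to0.
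\end{equation}
The pairs $(h,m)$ for which $\theta$ is constant on $(h,h+m]$ contribute $N\cdot o(1/n)$, by Lemma~\ref{lem:smallk}. For each $m$ there are at most $qm$ other values of $h$. These contribute at most
\[
q\sum_w\ell(w)|R(w)|\min\Big\{2,\ Cf_\alpha(n)\sum_s|w_s|\Big\}+\frac Cn\sum_m|\kappa_m|\min\{qm,N\},
\]
which tends to $0$ by dominated convergence. This proves \eqref{e:blocks}. Next, by Lemma~\ref{lem:renewal}, uniformly in $j\le N$,
\[
\sum_{h<j}\sum_m\psi_h|\kappa_m|\,|u_{j-h-m}-u_\infty|\le\frac Cn\sum_m|\kappa_m|\Big(\min\{m,N\}+\sum_{l=0}^N|u_l-u_\infty|\Big)\to0.
\]
Inserting these two estimates in \eqref{e:duhamel}, we get, uniformly in $j\le N$,
\[
u_j(\theta)=u_j-u_\infty\kappa\sum_{h<j}\psi_hu_h(\theta)+o(1).
\]
The sequence $\tilde u_j:=u_\infty\prod_{h<j}(1-u_\infty\kappa\psi_h)$ satisfies $\tilde u_j=u_\infty-u_\infty\kappa\sum_{h<j}\psi_h\tilde u_h$. So the differences $\varepsilon_j:=|u_j(\theta)-\tilde u_j|$ obey
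\[
\varepsilon_j\le|u_j-u_\infty|+o(1)+\frac Cn\sum_{h<j}\varepsilon_h.
\]
Gronwall's lemma gives $\sum_{h<N}\varepsilon_h=o(n)$, and therefore $\varepsilon_N\to0$. By \eqref{e:scale},
\begin{equation}\label{e:K}
\frac{u_N(\theta)}{u_N}\to\exp\Big(-K_\alpha\sum_{j=1}^q(t_j-t_{j-1})|k_j|^{\am}\Big),\qquad K_\alpha:=c_\alpha\kappa u_\infty\in(0,\infty).
\end{equation}
This is the joint characteristic function of the increments of $K_\alpha^{1/\am}B^{(\am)}$.
\end{proof}

\subsection{Tightness}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Let $i<j<l$, $m:=l-i$ and $E:=\{|S_j-S_i|\ge\lambda\}$. We claim that
\begin{equation}\label{e:three}
\Piic(E,\ |S_l-S_j|\ge\lambda)\le C\big(m\,g(1/\lambda)\big)^2.
\end{equation}
If $|S_l-S_j|\ge\lambda$, then for each of the $m$ indices $l'\in(l,l+m]$, the point $S_{l'}$ is at distance at least $\lambda/2$ from $S_j$ or from $S_l$. Sum over $l'$. Using $\rho_t\le U_t$, then Lemma~\ref{lem:mono}, and then Lemma~\ref{lem:inc}, we get
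\begin{align*}
m\,\Piic(E,\ |S_l-S_j|\ge\lambda)
&\le\sum_{h\in\{j,l\}}\ \sum_{s=1}^{2m}U_{h+s}\big(E,\ |S_{h+s}-S_h|\ge\lambda/2\big)\\
&\le\sum_{h\in\{j,l\}}U_h(E)\sum_{s=1}^{2m}U_s\big(|S_s|\ge\lambda/2\big)\\
&\le C\,m\,g(1/\lambda)\cdot m^2g(1/\lambda).
\end{align*}
This proves \eqref{e:three}.

Now let $t_1\le t_2\le t_3\le T$ and $\delta:=t_3-t_1$. The probability in \eqref{e:chentsov} vanishes unless the indices $\lfloor nt_1\rfloor$, $\lfloor nt_2\rfloor$, $\lfloor nt_3\rfloor$ are distinct, and in that case their range $m$ is at most $2n\delta$. For every $\alpha$,
\[
n\,g(f_\alpha(n)/\lambda)\le C\lambda^{-\am}\log(\e+\lambda).
\]
So by \eqref{e:three} the probability is at most $C\delta^2\lambda^{-2\am}\log^2(\e+\lambda)$. For $\lambda\ge1$ this is at most $C\delta^{3/2}\lambda^{-3\am/2}$, since $\delta\le T$. For $\lambda<1$ we get the same bound because a probability is at most its own power $3/4$.
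\end{proof}

\subsection{From the IIC to critical clusters}

\begin{proof}[Proof of Proposition \ref{prop:couple}]
Fix $h\ge1$. By Theorem~\ref{thm:tv}, for $n>h$ we can couple the two processes so that $S_j=S_j'$ for all $j\le n-h$, except on an event of probability $\varepsilon(h)$. Here $\varepsilon(h)$ does not depend on $n$ and tends to $0$ as $h\to\infty$. Outside this event,
\[
\sup_{t\le1}|X_n(t)-Y_n(t)|\le f_\alpha(n)\Big(\sum_{j=n-h}^{n}|S_{j+1}-S_j|+\sum_{j=n-h}^{n-1}|S'_{j+1}-S'_j|\Big).
\]
The summands are tight, uniformly in $j$ and $n$. For $S$ this follows from Lemma~\ref{lem:inc} and $\rho_t\le U_t$, and for $S'$ from Lemma~\ref{lem:inc}, \eqref{e:dummy} and Lemma~\ref{lem:renewal}. Since $f_\alpha(n)\to0$, the right side tends to $0$ in probability for fixed $h$. It remains to let $h\to\infty$ slowly enough with $n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

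\end{document}
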